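\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}

\renewcommand{\P}{\mathcal{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Large Transversal--Block Intersections without Containers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In a block design, any two points lie in a unique common block. Answering a question of Erd\H{o}s, Nie found block designs on $n$ points, with all blocks larger than $0.6\sqrt n$, in which a set that meets all blocks must have $\Omega(\frac{\log n}{\log\log n})$ points in one of them. That proof combines hypergraph containers with Janson's inequality. We give a short elementary proof, consisting of one exchange argument and one random sample. It also allows $0.6$ to be replaced by any constant below $1$.
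\end{abstract}

\section{Introduction}
A (pairwise balanced) \emph{block design} consists of a finite set of points and a family of subsets, the \emph{blocks}, such that any two distinct points lie in a unique common block. A set of points that meets all blocks is a \emph{transversal}. The following question is due to Erd\H{o}s~\cite{Erdos}.

\begin{prob}\label{prob:main}
Given $c>0$, is there a constant $C$ such that every block design on $n$ points whose blocks are all larger than $c\sqrt n$ has a transversal with at most $C$ points in each block?
\end{prob}

Alon~\cite{Alon} showed that the answer is no for partial designs, where two points need not share a block, and suggested a random subset of a projective plane as a counterexample to Problem~\ref{prob:main} itself. Nie~\cite{Nie} proved that this construction works, obtaining the next theorem with $c=0.6$ and with $100$ in place of $40$. All logarithms are natural.

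\begin{thm}\label{thm:main}
Let $0<c<1$. For arbitrarily large $n$ there is a block design on $n$ points in which all blocks are larger than $c\sqrt n$, and every transversal $Q$ satisfies
$$
|Q\cap A|>\frac{\log n}{40\log\log n}
$$
for some block $A$.
\end{thm}

Nie's proof, the only earlier one we know of, establishes a balanced supersaturation estimate for collinear tuples, iterates the efficient container lemma of Balogh and Samotij~\cite{BS}, and applies Janson's inequality inside each container. We need none of these steps. We show directly that a transversal of the plane with few points on each line \emph{contains} one of a small number of large sets. A random set is unlikely to contain any of them.

The idea of describing a set by a small fingerprint goes back to Kleitman and Winston~\cite{KW} and underlies the container method~\cite{BMS,ST}. Saxton and Thomason~\cite{STsimple} used random fingerprints for linear hypergraphs. The alternating weights in our score~\eqref{eq:score} are a classical device for undoing random sampling; see Goodman~\cite{Goodman} and Good and Toulmin~\cite{GT}. We use them to approximate the gradient of a multilinear polynomial from little data, in the spirit of Chatterjee and Dembo~\cite{CD}. Hoshen and Samotij~\cite{HS} recently removed containers from a related lower bound for $\eps$-nets. Their argument is different, and needs the random set to miss many edges of the hypergraph, whereas here it meets every line.

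\section{Preliminary}
Apart from Markov's inequality, our only probabilistic tool is Hoeffding's inequality.

\begin{thm}[Hoeffding~\cite{Hoeffding}]\label{thm:hoeffding}
Let $Z$ be a sum of at most $N$ independent random variables with values in $[-M,M]$. Then for every $t>0$,
$$
\Pr\bigl[|Z-\Ex Z|\ge t\bigr]\le 2\exp\left(-\frac{t^2}{2NM^2}\right).
$$
\end{thm}

\section{Proof of the main result}
Throughout, $q$ is a large prime power, $\P$ is the point set of $PG(2,q)$, and $L$ always denotes a line. There are $q^2+q+1$ points and as many lines, with $q+1$ points on each line and $q+1$ lines through each point. Put
$$
k=\frac{\log q}{20\log\log q},\qquad \eps=\frac1{(\log q)^4},\qquad s=\frac{q}{(\log q)^2},\qquad m=\left\lfloor\frac q4\right\rfloor,
$$
so that $\eps^k=q^{-1/5}$. Call $Q\subseteq\P$ a \emph{thin transversal} if $1\le|Q\cap L|\le k$ for every $L$. Since $\sum_L|Q\cap L|=(q+1)|Q|$, a thin transversal satisfies
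\begin{equation}\label{eq:size}
q\le |Q|\le k(q+1)\le \tfrac14\, q\log q.
\end{equation}

Here is the plan. Given $E,F\subseteq\P$, define the \emph{score} of a point $z$ by
\begin{equation}\label{eq:score}
\sigma_{E,F}(z)=\sum_{\substack{L\ni z\\ L\cap E=\emptyset}}\left(1-\frac1\eps\right)^{|(L\cap F)\setminus\{z\}|},
\end{equation}
and let $D(E,F)$ consist of the $m$ points with the highest scores, ties being broken by a fixed ordering of $\P$. We will show that every thin transversal $Q$ contains some $D(E,F)$ with $|E|,|F|\le s$. There are only $e^{o(q)}$ such sets, so the theorem will follow from a union bound.

We first find a weighted degree that is much larger at $m$ points of $Q$ than at any point outside $Q$. We then show that the score approximates this degree when $F$ is a suitable random sample of $Q$.

\subsection{A degree that detects points of a thin transversal}

Give each line $L$ the \emph{weight} $\eps^{|L\cap Q|}$. The degree of $z$ below is a sum of such weights, except that $z$ itself is not counted in the exponent. This favors the points of $Q$ by a factor of $1/\eps$.

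\begin{lem}\label{lem:gap}
For every thin transversal $Q$ there are sets $X\subseteq Q$ and $E\subseteq\P\setminus Q$, with $|X|\ge m$ and $|E|\le s$, such that the function
$$
d(z)=\sum_{\substack{L\ni z,\ L\cap E=\emptyset\\ (L\cap X)\setminus\{z\}=\emptyset}}\eps^{|(L\cap Q)\setminus\{z\}|}
$$
satisfies $d(x)-d(y)\ge 2q^{4/5}$ for all $x\in X$ and $y\in\P\setminus Q$.
\end{lem}

\begin{proof}
For a set $S\subseteq\P$ of size $2m$, let $W(S)$ be the total weight of the lines missing $S$. Such a set meets at least $q+1$ and at most $q(q+1)/2$ lines, and all weights lie in $[q^{-1/5},1]$. Hence
\begin{equation}\label{eq:range}
\tfrac12\, q^{9/5}\le W(S)\le q^2.
\end{equation}
Let $\eta=(\log q)^3/q$, and choose $S\subseteq\P$ of size $2m$ to minimize
$$
W(S)\,(1+\eta)^{|S\setminus Q|}.
$$
Write $W=W(S)$, $X=S\cap Q$ and $E=S\setminus Q$. Comparing $S$ with any $2m$-subset of $Q$ and using~\eqref{eq:range}, we get $(1+\eta)^{|E|}\le 2q^{1/5}$. Since $(1+\eta)^s\ge e^{\eta s/2}=q^{1/2}$, it follows that $|E|\le s$, and so $|X|\ge 2m-s\ge m$.

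Let $w(z)$ be the total weight of the lines through $z$ that miss $S\setminus\{z\}$. Fix $x\in X$, and consider exchanging it for a point $y\notin S$. Adding $y$ lowers the total weight of the missed lines by $w(y)$, and then deleting $x$ raises it by at most $w(x)$. Thus
\begin{equation}\label{eq:swap}
W\bigl((S\cup\{y\})\setminus\{x\}\bigr)\le W-w(y)+w(x).
\end{equation}

If $y\in Q\setminus S$, the exchange preserves $|S\setminus Q|$, so minimality and~\eqref{eq:swap} give $w(y)\le w(x)$. Because $Q$ meets every line, each line missing $S$ passes through such a point $y$. Therefore $W\le|Q|\,w(x)$, and by~\eqref{eq:size},
\begin{equation}\label{eq:inside}
\eta W\le \frac{w(x)}{4\eps}.
\end{equation}

If $y\notin Q\cup S$, the exchange increases $|S\setminus Q|$ by one, so minimality and~\eqref{eq:swap} give $W\le(1+\eta)(W-w(y)+w(x))$. Together with~\eqref{eq:inside}, this yields
\begin{equation}\label{eq:outside}
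w(y)\le w(x)+\eta W\le\frac{w(x)}{2\eps}.
\end{equation}

Finally, $d(x)=w(x)/\eps$. For $y\notin Q$, we have $d(y)=0$ if $y\in E$, and otherwise $y\notin Q\cup S$ and $d(y)=w(y)$. In both cases \eqref{eq:outside}, \eqref{eq:inside} and \eqref{eq:range} give
\[
d(x)-d(y)\ge\frac{w(x)}{2\eps}\ge 2\eta W\ge 2q^{4/5}.\qedhere
\]
\end{proof}

\subsection{A small sample reveals the degrees}

\begin{lem}\label{lem:sample}
For every thin transversal $Q$ there are $E,F\subseteq\P$ with $|E|,|F|\le s$ and $D(E,F)\subseteq Q$.
\end{lem}

\begin{proof}
Take $X$, $E$ and $d$ from Lemma~\ref{lem:gap}. Form $F\subseteq Q$ by independent choices, including each point of $X$ with probability $\eps$ and each point of $Q\setminus X$ with probability $\eps(1-\eps)$. For $u\in\P$, let $\xi_u=1-1/\eps$ if $u\in F$, and $\xi_u=1$ otherwise. Then
$$
\Ex\,\xi_u=1-\frac{\Pr[u\in F]}{\eps}=
\begin{cases}
0&\text{if }u\in X,\\
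\eps&\text{if }u\in Q\setminus X,\\
1&\text{if }u\notin Q.
\end{cases}
$$
The term of $L$ in~\eqref{eq:score} equals $\prod_{u\in L\setminus\{z\}}\xi_u$. Hence $\Ex\,\sigma_{E,F}(z)=d(z)$ for every $z\in\P$.

For fixed $z$ these terms are independent, since the sets $L\setminus\{z\}$ with $L\ni z$ are pairwise disjoint. There are at most $q+1$ terms, and each has absolute value at most $\eps^{-k}=q^{1/5}$, since $|L\cap F|\le|L\cap Q|\le k$. By Theorem~\ref{thm:hoeffding},
$$
\Pr\left[|\sigma_{E,F}(z)-d(z)|\ge q^{4/5}\right]\le 2\exp\left(-\frac{q^{8/5}}{2(q+1)q^{2/5}}\right)\le 2\exp\left(-\frac{q^{1/5}}4\right).
$$
Also $\Ex|F|\le\eps|Q|\le s/\log q$, so $\Pr[|F|>s]\le1/\log q$ by Markov's inequality. By a union bound, we can fix $F$ with $|F|\le s$ such that $|\sigma_{E,F}(z)-d(z)|<q^{4/5}$ for all $z\in\P$.

Lemma~\ref{lem:gap} now shows that every point of $X$ has a strictly higher score than every point outside $Q$. As $|X|\ge m$, no point outside $Q$ belongs to $D(E,F)$.
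\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{proof}
Put $p=(1+c)/2$, and let $R$ contain each point of $\P$ independently with probability $p$. At most $(|\P|+1)^s\le q^{3s}$ subsets of $\P$ have size at most $s$, and each $D(E,F)$ is a fixed set of $m$ points. By Lemma~\ref{lem:sample},
\begin{equation}\label{eq:union}
\Pr[R\text{ contains a thin transversal}]\le q^{6s}p^m=e^{6q/\log q}\,p^{\lfloor q/4\rfloor},
\end{equation}
which tends to $0$ as $q\to\infty$. Since $c<p<1$, Theorem~\ref{thm:hoeffding} and a union bound show that, with probability tending to $1$, also $|R|\le q^2$ and $|R\cap L|>cq$ for every $L$. Fix an $R$ that has these two properties and contains no thin transversal, and let $n=|R|$.

The sets $R\cap L$ are the blocks of a block design on $R$. All of them are larger than $cq\ge c\sqrt n$, and in particular $n\to\infty$ as $q\to\infty$. A transversal $Q\subseteq R$ of this design meets every line of the plane but is not thin. So some block $A=R\cap L$ satisfies
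$$
|Q\cap A|>k=\frac{\log (q^2)}{40\log\log q}\ge\frac{\log (q^2)}{40\log\log (q^2)}\ge\frac{\log n}{40\log\log n},
$$
where the last step uses $n\le q^2$ and the fact that $\log t/\log\log t$ is increasing for large $t$.
\end{proof}

\section{Concluding Remarks}
The proof uses no coordinates, so it applies to every projective plane of large order. Moreover, the bound~\eqref{eq:union} still tends to $0$ for $p=1-(\log q)^{-1/2}$. It is therefore enough to delete a vanishing fraction of the plane, and the blocks in Theorem~\ref{thm:main} can all be taken of size $(1+o(1))\sqrt n$.

Nie~\cite{Nie} conjectures that there are designs with blocks of size $\Omega(\sqrt n)$ in which every transversal has $\Omega(\log n)$ points in some block. Our argument does not reach this. The union bound needs the sampling rate $\eps$ to be $O(1/\log q)$, while the concentration step needs $\eps^{-k}$ to be at most a power of $q$, and together these force $k=O(\log q/\log\log q)$. Nor does it settle Alon's conjecture~\cite[Conjecture 4.7]{Alon} that, with high probability, all transversals of a random half of the plane have size $\omega(q)$, because we use the bound $|Q\cap L|\le k$ on every line and not just on average.

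\section*{AI Declaration}
The proof and the text of this note were produced by Claude, an AI model.

\end{document}
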